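# Units in strongly homotopy operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Laan showed that two augmented dg operads in characteristic zero are quasi-isomorphic if and only if a strongly homotopy quasi-isomorphism joins them. We remove the augmentation hypothesis. More generally, in any symmetric monoidal ∞-category, an identity up to homotopy in an operad, cyclic operad, dioperad, properad or prop extends to a coherent identity, uniquely up to a contractible choice. For modular operads and wheeled structures both existence and uniqueness fail, and we compute the space of coherent identities. We also show that the coloured operad of unital symmetric operads is curved Koszul over every commutative ring.

## 1. Introduction

Van der Laan [vdL] proved that the coloured operad of non-symmetric *pseudo operads* (operads without identity) is Koszul. He used this to define strongly homotopy (s.h.) operads and their morphisms $P\leadsto Q$. His first main result says that, in characteristic 0, two *augmented* dg operads are quasi-isomorphic if and only if there is a quasi-isomorphism $P\leadsto Q$. The augmentation is needed because this theory does not see identities. Basic examples, such as $\mathrm{End}_V$ with $\dim V\ge2$, have no augmentation.

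### Previous results

- **Without identities.** Koszulness was extended to modular operads by Ward [Wa], to general structures on connected graphs by Batanin–Markl [BM] and Kaufmann–Ward [KW], and to props and wheeled props by Stoeckl [St]. Dehling–Vallette [DV] treated symmetric pseudo operads over any ring. They left the unital case open, calling it "very likely to be curved Koszul too".
- **Identities as extra structure.** Le Grignou [LG] studies strictly unital s.h. operads. Roca i Lucio [RL] proves curved Koszulness for the groupoid-coloured operad of unital operads in characteristic 0.
- **Identities as a property.** For associative algebras, Lurie [HA, 5.4.3.8] proved that a unit up to homotopy extends uniquely to a coherent unit; see also Muro [Mu]. Versions for ∞-categories are due to Harpaz [Har], Haugseng [Hau] and Oldervoll [Ol]. These results concern operations with one input and one output. I know of no corresponding result for general operads or the other structures above.

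### New results

The main result is **Theorem A**, stated in §2. It computes the space of coherent identities for all the structures named in the abstract, in any symmetric monoidal ∞-category. For dg operads it gives the following. As in [vdL], arities are at least 1. "Quasi-isomorphic" means joined by a zigzag of strict quasi-isomorphisms.

**Theorem B.** *Let $P,Q$ be dg operads, not assumed augmented.*

1. *Over any commutative ring, the derived space of operad maps $P\to Q$ is equivalent to the union of those components of the derived space of pseudo operad maps that preserve $[\mathrm{id}]\in H_0$. The operads $P,Q$ are quasi-isomorphic if and only if they are so as pseudo operads. A pseudo operad is quasi-isomorphic to an operad if and only if its homology is unital.*
2. *Over a field of characteristic 0, $P$ and $Q$ are quasi-isomorphic if and only if there is an s.h. quasi-isomorphism $P\leadsto Q$ of the underlying pseudo operads. No condition on identities is imposed. An s.h. operad admits an s.h. quasi-isomorphism to a unital dg operad if and only if its homology is unital.*

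In characteristic 0, part 1 also holds for cyclic operads, dioperads, properads and props. It fails once an identity can be closed into a circle.

**Theorem C.** *Over a field of characteristic 0, consider dg modular operads, wheeled operads, wheeled properads or wheeled props.*

1. *Some non-unital ones with unital homology are not quasi-isomorphic to unital ones.*
2. *There are two unital ones that are not quasi-isomorphic but become so when the identities are forgotten.*

Corollary 5 gives the complete obstruction. Finally, we confirm the expectation of Dehling and Vallette by a short deduction from their theorem, independent of Theorem A.

**Theorem D.** *Over every commutative ring, the $\mathbb N$-coloured operad of unital symmetric operads is curved Koszul.*

The proof of Theorem A uses Lurie's theorem. It treats a unit as an idempotent that acts invertibly, an idea going back to Saavedra (see Kock [Ko]). Dihedral homology and $BO(2)$ are known to appear in derived modular envelopes [Gi, MW], and they appear here for the same reason.

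## 2. Graph operads and the main theorem

Fix a set $\mathfrak c$ of edge colours with an involution $c\mapsto c^\dagger$, and a set $C$ of orbit representatives. One fixed colour gives undirected graphs. Two exchanged colours give directed graphs. Put $G_c=O(2)$ if $c=c^\dagger$, and $G_c=SO(2)$ otherwise.

A *profile* is a finitely supported function $a:\mathfrak c\to\mathbb N$. Its *flags* are the pairs $(c,i)$ with $1\le i\le a(c)$, and $(c,i)$ has colour $c$. Let $\varnothing$ be the zero profile. Let $\iota_c$ be the profile with two flags, coloured $c$ and $c^\dagger$.

A *graph* with vertex profiles $a_1,\dots,a_n$ ($n\ge0$) and output profile $b$ consists of:

- a perfect matching of the disjoint union of the flags of $a_1,\dots,a_n,b$, whose pairs are called *edges*;
- a finite multiset of elements of $C$, called *circles*.

The flags of $b$ are called *legs*, and their colours are changed by $\dagger$. Every edge must then join a colour $c$ to $c^\dagger$. An edge joining two legs is *free*.

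Graphs form a coloured operad $\mathbb G$ in sets, whose colours are the profiles. Composition substitutes graphs into vertices and concatenates edges, and closed chains become circles. Let $u_c\in\mathbb G(;\iota_c)$ be the free edge and $\ell_c\in\mathbb G(;\varnothing)$ the circle. To *subdivide* an edge or circle is to insert a vertex of profile $\iota_c$ in it. When $c=c^\dagger$, both ways of attaching the vertex are allowed.

**Definition.** A *graph operad* is a suboperad $\mathcal U\subset\mathbb G$, possibly with fewer profiles, that contains every $u_c$, is closed under subdivision, and has one of the following types.

| Type | Condition | Examples of $\mathcal U$-algebras |
|---|---|---|
| I | no graph has a circle | symmetric and non-symmetric operads, cyclic operads, dioperads, properads, props |
| II | all graphs are connected and nonempty, and some $\ell_c\in\mathcal U$ | modular operads (without genus grading), wheeled operads, wheeled properads |
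| III | $\mathcal U=\mathbb G$ | wheeled props |

Let $L=\{c\in C:\ell_c\in\mathcal U\}$. Let $\mathcal N\subset\mathcal U$ be the suboperad of graphs without free edges or circles. Its algebras are the same structures without identities; props keep the empty graph. For planar rooted trees, $\mathcal N$ linearizes to van der Laan's $\mathrm{PsOpd}$. For rooted trees it linearizes to the operad of [DV].

Let $\mathcal V$ be a symmetric monoidal ∞-category with unit $\mathbf 1$. Algebras in $\mathcal V$ are homotopy coherent, in the sense of [HA]. For a flag $f$ of $a$, let $s_{a,f}\in\mathcal N(a,\iota_c;a)$ be the identity graph of $a$ with the edge at $f$ subdivided, in either way.

A *quasi-unit* of an $\mathcal N$-algebra $A$ is a family of maps $e_c:\mathbf 1\to A(\iota_c)$ such that every map
$$s_{a,f}(-,e_c):A(a)\to A(a)$$
is the identity in the homotopy category $h\mathcal V$. Then $e_c$ is a two-sided unit of $A(\iota_c)$ in $h\mathcal V$, so its homotopy class is unique. Let $\mathrm{Alg}^{qu}_{\mathcal N}(\mathcal V)$ be the subcategory of algebras having a quasi-unit and maps preserving its homotopy class.

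For types II and III, put $Z_A=\mathrm{Map}(\mathbf 1,A(\varnothing))$. In type III, disjoint union makes $Z_A$ an $E_\infty$-monoid. Put
$$D_A=Z_A^{\,L}\quad\text{(type II)},\qquad D_A=\mathrm{Map}_{E_\infty}(\mathbb N^{\oplus L},Z_A)\quad\text{(type III)}.$$
In both cases there is an evaluation map $D_A\to Z_A^L$.

**Theorem A.** *Let $\mathcal U$ be a graph operad and $\mathcal V$ a symmetric monoidal ∞-category. Consider the forgetful functor*
$$\mathrm{Alg}_{\mathcal U}(\mathcal V)\longrightarrow\mathrm{Alg}^{qu}_{\mathcal N}(\mathcal V).$$

1. *In type I it is an equivalence of ∞-categories.*
2. *In types II and III it is equivalent to a left fibration. Every quasi-unital $A$ has canonical maps $\chi_c:BG_c\to Z_A$ for $c\in L$. The fibre over $A$ is the homotopy fibre over $(\chi_c)$ of*
$$D_A\longrightarrow Z_A^L\xrightarrow{\ \text{constant maps}\ }\prod_{c\in L}\mathrm{Map}(BG_c,Z_A).$$

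## 3. Proof of Theorem A

The Yoneda embedding is fully faithful and symmetric monoidal for Day convolution, and the forgetful functor does not change underlying objects. After enlarging the universe if necessary, we may therefore assume that $\mathcal V$ is presentable and that $\otimes$ preserves colimits in each variable.

We use the following results of Lurie.

**(T1)** [HA, §2.2.4] For a coloured operad $\mathcal O$ we have $\mathrm{Alg}_{\mathcal O}(\mathcal V)\simeq\mathrm{Fun}^\otimes(\mathrm{Env}\,\mathcal O,\mathcal V)$. The objects of $\mathrm{Env}\,\mathcal O$ are finite lists of colours. A morphism is a map of index sets together with an operation for each fibre.

**(T2)** [HA, §§3.1.3, 3.2.2, 3.2.3] Restriction along $p:\mathcal O\to\mathcal O'$ has a left adjoint $p_!$. The object $(p_!A)(b)$ is the colimit of $\bigotimes_iA(a_i)$ over $\mathrm{Env}\,\mathcal O\times_{\mathrm{Env}\,\mathcal O'}(\mathrm{Env}\,\mathcal O')_{/b}$. Equivalences and sifted colimits of algebras are detected on underlying objects.

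**(T3)** [HA, 5.4.3.8] In any monoidal ∞-category, forgetting the unit is an equivalence from associative algebras to quasi-unital non-unital associative algebras.

### Step 1. The operad $\mathcal U$ as a localization

Let $\mathcal M$ be the operad whose operations are graphs of $\mathcal U$ with a set of *marked* edges containing all free edges. An edge of a composite is marked when one of its constituent edges is marked. Circles carry no extra data.

Unmarked graphs give an inclusion $\mathcal N\subset\mathcal M$, and forgetting marks gives $\pi:\mathcal M\to\mathcal U$. Let $\varepsilon_a\in\mathcal M(a;a)$ be the identity graph with all edges marked. It is idempotent.

**Lemma 1.** *Restriction along $\pi$ identifies $\mathrm{Alg}_{\mathcal U}(\mathcal V)$ with the full subcategory of $\mathcal M$-algebras on which every $\varepsilon_a$ acts invertibly.*

*Proof.* Put $\mathsf M=\mathrm{Env}\,\mathcal M$ and $\mathsf U=\mathrm{Env}\,\mathcal U$. For a list $x=(a_i)$, put $\varepsilon_x=\bigotimes_i\varepsilon_{a_i}$. Precomposition with $\varepsilon_x$ marks every edge meeting a vertex, and the other edges are already marked. So $\pi$ gives a bijection $\mathsf M(x,y)\varepsilon_x\cong\mathsf U(x,y)$. Hence, as functors from $\mathsf M$ to spaces,
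$$h:=\operatorname{colim}\big(\mathsf M(x,-)\xrightarrow{\varepsilon_x}\mathsf M(x,-)\xrightarrow{\varepsilon_x}\cdots\big)\simeq\mathsf U(x,\pi-).$$

Let $\lambda:\mathsf M\to\mathsf M'$ be the ∞-categorical localization at all the $\varepsilon_y$. Left Kan extension $\lambda_!$ sends $\mathsf M(x,-)$ to $\mathsf M'(x,-)$ and inverts the transition maps. Thus $\lambda_!h\simeq\mathsf M'(x,-)$.

The functor $h$ inverts every $\varepsilon_y$, so it lies in the image of the fully faithful functor $\lambda^*$. The unit $h\to\lambda^*\lambda_!h$ is therefore an equivalence. Its composite with $\mathsf M'(x,\lambda-)\to\mathsf U(x,\pi-)$ is the displayed equivalence. So $\mathsf M'\to\mathsf U$ is fully faithful. It is also essentially surjective.

Thus $\mathsf U$ is the localization of $\mathsf M$ at the $\varepsilon_y$, and hence also at the class of all morphisms inverted by $\pi$. That class is closed under tensor products. The universal property of symmetric monoidal localization [HA, 4.1.7.4] and (T1) give the lemma. ∎

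### Step 2. Algebras over $\mathcal M$

A *line* is a subdivision of some $u_c$, and a *cycle* is a subdivision of some $\ell_c$, in both cases with at least one vertex. Let $\mathcal A\subset\mathcal N$ be the suboperad of lines, with colours $\iota_c$.

In type I put $\mathcal K=\mathcal A$. In types II and III, obtain $\mathcal K$ from $\mathcal A$ by adding the colour $\varnothing$ and all graphs of $\mathcal N$ with output $\varnothing$ whose vertex profiles are among the $\iota_c$ and $\varnothing$. The components of these graphs are cycles and isolated vertices. Write $j:\mathcal K\subset\mathcal N$.

Define a $\mathcal K$-algebra $T$ in sets by $T(\iota_c)=\{u_c\}$ and, in types II and III, by $T(\varnothing)=\mathcal U(;\varnothing)$. Thus $T(\varnothing)$ is $L$ in type II and $\mathbb N^{\oplus L}$ in type III.

Let $\mathcal P$ be the ∞-category of $\mathcal N$-algebras under $j_!(T\otimes\mathbf 1)$. Its objects are pairs $(A,\varphi)$ with $\varphi:T\otimes\mathbf 1\to j^*A$.

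The initial $\mathcal M$-algebra is $E\otimes\mathbf 1$, where $E(b)=\mathcal M(;b)$. Since $T$ is a sub-$\mathcal K$-algebra of $E$, we obtain a functor $\Phi:\mathrm{Alg}_{\mathcal M}(\mathcal V)\to\mathcal P$.

**Lemma 2.** *The functor $\Phi$ is an equivalence.*

*Proof.* Let $S$ be the set of profiles of $\mathcal U$, viewed as an operad with only identities. Both categories have forgetful functors to $\mathcal V^S$ that are conservative, preserve sifted colimits and have left adjoints. By the comparison theorem for monadic functors [HA, 4.7.3.16], it suffices to show that
$$j_!(T\otimes\mathbf 1)\sqcup F_{\mathcal N}(X)\longrightarrow F_{\mathcal M}(X)\tag{1}$$
is an equivalence for all $X\in\mathcal V^S$. Here $F$ denotes free algebras, and the coproduct is taken in $\mathcal N$-algebras.

Colimit-preserving symmetric monoidal functors preserve the map (1). So it suffices to treat the universal case, in which $\mathcal V$ is presheaves on the groupoid $\mathrm{Env}\,S$ and $X(a)$ is represented by $a$.

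Evaluate the $b$-component of (1) at a list $\mathbf a$. The target becomes the set $\mathcal M(\mathbf a;b)$. The source of (1) is the Kan extension of $(T\otimes\mathbf 1,X)$ along $\mathcal K\sqcup S\to\mathcal N$. By (T2), it becomes the classifying space of the following category $\mathcal C$.

- An object $(\Gamma,t)$ consists of a list $\mathbf k$ of colours of $\mathcal K$, a graph $\Gamma\in\mathcal N(\mathbf a,\mathbf k;b)$, and labels $t\in\prod_iT(k_i)$. Call the vertices indexed by $\mathbf k$ *black*.
- A morphism $(\Gamma,t)\to(\Gamma',t')$ is a morphism $g:\mathbf k\to\mathbf k'$ in $\mathrm{Env}\,\mathcal K$ with $\Gamma=\Gamma'\circ(\mathrm{id}_{\mathbf a}\otimes g)$ and $t'=g(t)$.

The map (1) substitutes the labels into the black vertices. It remains to show that the full subcategory $\mathcal C_\Theta$ over each marked graph $\Theta$ has a terminal object.

An object of $\mathcal C_\Theta$ has a line of black vertices on each marked edge of $\Theta$, and no black vertices on unmarked edges. Its remaining black vertices form cycles and isolated vertices. Call these its *closed part*. Substituting labels into the closed part gives the circles of $\Theta$.

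Construct $\Gamma_\Theta$ by removing the circles of $\Theta$ and placing exactly one black vertex on each marked edge, with any choice of numbering and attachment. In type III, also add one isolated black vertex labelled by the possibly empty multiset of circles of $\Theta$. In type II, add this vertex only if $\Theta$ is a circle. In all other cases $\Theta$ has no circles, so every closed part is empty. The graph $\Gamma_\Theta$ lies in $\mathcal N$, because $\mathcal U$ is closed under subdivision and all free edges of $\Theta$ are marked.

A morphism from $(\Gamma,t)$ to $\Gamma_\Theta$ specifies an operation of $\mathcal K$ for each black vertex of $\Gamma_\Theta$. Edges of $\Theta$ are determined by their numbered endpoints. So the operation at the vertex on a marked edge must be the line of $\Gamma$ on that edge. The operation at the isolated vertex, if present, must be the closed part of $\Gamma$. These operations belong to $\mathcal K$ and respect the labels. There is thus exactly one morphism, and $\Gamma_\Theta$ is terminal. ∎

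In $\mathcal M$, the operation $\varepsilon_{a,f}=s_{a,f}(-,u_c)$ is the identity graph with only the edge at $f$ marked. The composite of the $\varepsilon_{a,f}$ over all $f$ is $\varepsilon_a$, and $\varepsilon_{a,f}\varepsilon_a=\varepsilon_a$. So $\varepsilon_a$ acts invertibly if and only if every $\varepsilon_{a,f}$ acts as the identity in $h\mathcal V$.

Lemmas 1 and 2 therefore identify $\mathrm{Alg}_{\mathcal U}(\mathcal V)$ with the full subcategory $\mathcal P^{qu}\subset\mathcal P$ of pairs for which $(\varphi(u_c))$ is a quasi-unit.

The projection $\mathcal P\to\mathrm{Alg}_{\mathcal N}(\mathcal V)$ is a left fibration. A morphism starting in $\mathcal P^{qu}$ ends in $\mathcal P^{qu}$ exactly when its projection lies in $\mathrm{Alg}^{qu}_{\mathcal N}(\mathcal V)$. Hence the functor of Theorem A is equivalent to a left fibration, with fibre over $A$
$$\mathrm{Map}_{\mathcal K}(T,Y)^{qu},\qquad Y=\mathrm{Map}(\mathbf 1,j^*A).\tag{2}$$
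Here $Y$ is a $\mathcal K$-algebra in spaces. The superscript selects the components that send each $u_c$ to the class of $e_c$.

### Step 3. Lines

Write $i:\mathcal A\subset\mathcal K$. Then $i^*T$ is the terminal algebra $*$.

**Lemma 3.** *The space $\mathrm{Map}_{\mathcal A}(*,i^*Y)^{qu}$ is contractible.*

*Proof.* This space is a product over $c\in C$, so fix $c$.

If $c\ne c^\dagger$, the lines of colour $c$ form the non-unital associative operad. The algebra $Y(\iota_c)$ is quasi-unital, and $*$ is the initial unital algebra in spaces. The claim follows from (T3).

If $c=c^\dagger$, the lines form the operad of semigroups with an anti-involution. Both this operad and the associative operad are $\Sigma$-free. Their algebras in spaces are therefore modelled by strict simplicial algebras [PS, §7].

Represent $Y(\iota_c)$ by a fibrant involutive simplicial semigroup $H$. Let $Q\to *$ be a cofibrant replacement among involutive semigroups. Then $Q$ is also cofibrant as a semigroup: forgetting the involution preserves colimits and sends the free object on $X$ to the free semigroup on $X\sqcup X$.

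Let $\tau$ generate the group $C_2$ of order two. Give $H^{EC_2}$ the pointwise product and the anti-involution $f^*(t)=f(\tau t)^*$. The inclusion of constants $H\to H^{EC_2}$ is a weak equivalence of fibrant involutive semigroups. Hence
$$\mathrm{Map}_{\rm inv}(Q,H)\simeq\mathrm{Map}_{\rm inv}(Q,H^{EC_2})=\mathrm{Map}_{\rm semigroups}(Q,H)^{hC_2}.$$
By (T3), the quasi-unital part of $\mathrm{Map}_{\rm semigroups}(Q,H)$ is contractible. It is $C_2$-invariant, because the unit of $\pi_0H$ is unique. So its homotopy fixed points are contractible. ∎

In type I we have $\mathcal K=\mathcal A$, so this proves part 1 of Theorem A.

### Step 4. Circles

Assume type II or III. Let $z:\mathcal Z\subset\mathcal K$ be the full suboperad on $\varnothing$. It is the trivial operad in type II and the unital commutative operad in type III. In both cases $\mathrm{Map}_{\mathcal Z}(z^*T,z^*Y)=D_A$.

**Lemma 4.** *(a) For every $\mathcal K$-algebra $B$ in spaces, the following square of counits is a pushout:*
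$$\begin{array}{ccc}z_!z^*i_!i^*B&\longrightarrow&z_!z^*B\\ \downarrow&&\downarrow\\ i_!i^*B&\longrightarrow&B.\end{array}$$
*(b) The $\mathcal Z$-algebra $z^*i_!(*)$ is free on $\coprod_{c\in L}BG_c$.*

*Proof.* (a) All four corners preserve sifted colimits in $B$, and every algebra is a sifted colimit of free algebras. So we may assume $B=F_{\mathcal K}(X)\sqcup F_{\mathcal K}(X')$, with $X$ in the colours $\iota_c$ and $X'$ in the colour $\varnothing$.

Operations with output $\iota_c$ are lines, so $i_!i^*B=F_{\mathcal K}(X)$. An operation with output $\varnothing$ splits uniquely into its cycles and its isolated vertices. So $z^*B=z^*F_{\mathcal K}(X)\sqcup F_{\mathcal Z}(X')$, with the coproduct taken in $\mathcal Z$-algebras. Both horizontal maps therefore adjoin the same coproduct factor $F_{\mathcal K}(X')$, and the square is a pushout.

(b) Let $\mathrm{Cyc}_c$ be the category of cycles of colour $c$. A morphism contracts a proper subset of the edges and then applies an isomorphism.

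By (T2), $(i_!*)(\varnothing)$ is the classifying space of $\coprod_{c\in L}\mathrm{Cyc}_c$ in type II. In type III it is the classifying space of the category of disjoint unions of cycles, which is the free symmetric monoidal category on $\coprod_c\mathrm{Cyc}_c$. It thus suffices to prove $|\mathrm{Cyc}_c|\simeq BG_c$.

Let $\Lambda$ be the cyclic category if $c\ne c^\dagger$, and the dihedral category otherwise. Then $|\Lambda|\simeq BG_c$, and every morphism of $\Lambda$ is uniquely an automorphism followed by a morphism of $\Delta$ [FL].

Let $\Lambda_{\rm inj}$ be the subcategory generated by the cofaces and automorphisms. Sending a cycle with $n+1$ edges to $[n]$ gives $\mathrm{Cyc}_c^{op}\simeq\Lambda_{\rm inj}$. Edge contractions correspond to cofaces, and rotations (and reflections, if $c=c^\dagger$) to automorphisms.

By unique factorization, the comma category of $\Lambda_{\rm inj}\to\Lambda$ over $[n]$ is equivalent to that of $\Delta_{\rm inj}\to\Delta$ over $[n]$. The latter is weakly contractible [HTT, 6.5.3.7]. Quillen's Theorem A gives $|\Lambda_{\rm inj}|\simeq|\Lambda|$. ∎

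Apply Lemma 4 to $B=T$ and map into $Y$. This gives
$$\mathrm{Map}_{\mathcal K}(T,Y)\simeq\mathrm{Map}_{\mathcal A}(*,i^*Y)\times_{\prod_{c\in L}\mathrm{Map}(BG_c,Z_A)}D_A.$$
The counit $i_!(*)\to T$ collapses $BG_c$ to $\ell_c$, so the map out of $D_A$ is the one in Theorem A. By Lemma 3, the quasi-unital part of the first factor is contractible. Define $(\chi_c)$ to be its image in the middle term. Together with (2), this proves part 2 of Theorem A. ∎

## 4. Differential graded consequences

We grade homologically. Let $R$ be a commutative ring and $\mathcal O$ a coloured operad in sets. Suppose that $R[\mathcal O]$ is $\Sigma$-cofibrant and that its dg algebras carry the projective model structure. Hinich [Hi, Theorem 4.1.1] proves that this model category presents $\mathrm{Alg}_{\mathcal O}(D(R))$, where $D(R)$ is the derived ∞-category. The hypotheses always hold over a field of characteristic 0.

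They also hold over any $R$ for operads and pseudo operads in arities at least 1. The governing operads are $\Sigma$-free, since rooted trees with numbered flags have no automorphisms. For the model structure it suffices, by [Hi, §2], that $P\to P\sqcup F(M)$ is a quasi-isomorphism for contractible cofibrant $M$. Trees with numbered leaves and no nullary vertices have no automorphisms. So this coproduct is the direct sum of $P$ and of tensor products having a contractible factor.

A dg $\mathcal N$-algebra is quasi-unital in $D(R)$ exactly when its homology is unital. Indeed, suppose $(e_c)$ is a unit in homology. Then $s_{a,f}(-,e_c)$ is invertible in $hD(R)$. It is idempotent there because $e_c^2=e_c$, so it is the identity.

**Proof of Theorem B.** Part 1 is Theorem A(1) for $\mathcal V=D(R)$, since an isomorphism of homology operads automatically preserves the unit. In characteristic 0 the same argument applies to every graph operad of type I.

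For part 2 we use standard bar–cobar facts in characteristic 0 ([vdL]; [LV, §§6.5–6.6, 11.4]; [Wa]):

- An s.h. morphism $P\leadsto Q$ of pseudo operads is the same as a strict morphism $\Omega BP\to Q$.
- The counit $\Omega BP\to P$ is a cofibrant resolution.
- Every s.h. operad $A$ has an s.h. quasi-isomorphism $A\leadsto\Omega BA$.

All pseudo operads are fibrant. By the first two facts, two of them are quasi-isomorphic exactly when an s.h. quasi-isomorphism joins them. Part 1 now gives the first assertion.

If $H(A)$ is unital, part 1 gives a unital $Q$ quasi-isomorphic to $\Omega BA$. We obtain s.h. quasi-isomorphisms $A\leadsto\Omega BA\leadsto Q$. The converse is clear. ∎

Put $J_c=\{2,4,6,\dots\}$ if $c\ne c^\dagger$, and $J_c=\{4,8,12,\dots\}$ if $c=c^\dagger$.

**Corollary 5.** *Let $k$ be a field of characteristic 0 and let $\mathcal U$ have type II or III. A dg $\mathcal N$-algebra $A$ with unital homology has natural classes*
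$$\chi_{c,n}\in H_n(A(\varnothing)),\qquad c\in L,\ n\in J_c.$$
*It is quasi-isomorphic to a dg $\mathcal U$-algebra if and only if they all vanish. In that case the components of the fibre over $A$ form a torsor under $\prod_{c\in L}\prod_{n\in J_c}H_{n+1}(A(\varnothing))$.*

*Proof.* Polynomial algebras are free $E_\infty$-algebras over $k$, so $D_A\simeq Z_A^L$ in type III too. We have
$$\mathrm{Map}(BG_c,Z_A)\simeq Z_A\times\mathrm{Map}_{D(k)}\big(\widetilde C_*(BG_c;k),A(\varnothing)\big),$$
and the constant maps form the first factor. So the fibre is the space of null-homotopies of the reduced parts of the $\chi_c$. Finally, $\widetilde H_n(BG_c;k)$ is $k$ for $n\in J_c$ and is zero otherwise. Take $\chi_{c,n}$ to be the image of a fixed generator. ∎

## 5. Proof of Theorem C

Let $\mathcal U$ be any graph operad of type II or III, and fix $c\in L$.

**Existence fails.** Let $A$ be the Kan extension of the terminal algebra in spaces along $\mathcal A\subset\mathcal N$. By (T2), $A(b)$ is the classifying space of a disjoint union of product categories. Each line joining two legs contributes a factor $(\mathrm{Env}\,\mathcal A)_{/\iota_{c'}}$, which is contractible. Inserting a vertex at a leg affects only such a factor, so $A$ is quasi-unital.

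By Lemma 4(b) and the definition of $\chi_c$, the map $\chi_c$ includes $BG_c$ as a component of $A(\varnothing)$. A strict dg model of $C_*(A;k)$ therefore has unital homology and $\chi_{c,4}\ne0$. By Corollary 5 it is not quasi-isomorphic to a unital algebra.

**Uniqueness fails.** Let $W=k\langle x\rangle$ with $|x|=1$ and $dx=1$. This unital dg algebra is acyclic. It has the anti-involution $x^n\mapsto(-1)^{n(n-1)/2}x^n$.

Let $K=k[\zeta]/(\zeta^2)$ with $|\zeta|=5$. For $\alpha\in k$, define $\mathrm{tr}_\alpha:W\to K$ by sending $x^5$ to $\alpha\zeta$ and all other powers to zero. This is a chain map, since boundaries are spanned by even powers. It is a graded trace, since $pq$ is even when $p+q=5$. It is invariant under the involution, which fixes $x^5$.

Define a dg $\mathbb G$-algebra by
$$P_\alpha(b)=K\otimes\bigoplus_{\Gamma}\ \bigotimes_{\text{edges of }\Gamma}W,$$
where $\Gamma$ runs over graphs with output $b$ having no vertices and no circles. Reading an edge backwards applies the involution. A graph acts by gluing, multiplying the coefficients in $K$, multiplying labels along edges, and evaluating circles by $\mathrm{tr}_\alpha$. Restrict $P_\alpha$ to $\mathcal U$.

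For $b\ne\varnothing$ the complex $P_\alpha(b)$ is acyclic. The component $P_\alpha(\varnothing)=K$ is by itself a sub-$\mathcal N$-algebra, independent of $\alpha$. So $P_0\leftarrow K\to P_1$ is a zigzag of non-unital quasi-isomorphisms.

To distinguish $P_0$ from $P_1$, let $B$ be any dg $\mathcal U$-algebra with $B(\iota_c)$ acyclic. The one-vertex cycle gives a graded trace $\mathrm{tr}:B(\iota_c)\to B(\varnothing)$. Choose $y$ of degree 1 with $dy=1$. Then
$$d\,\mathrm{tr}(y^5)=\mathrm{tr}(y^4)=0,$$
because $\mathrm{tr}(y\cdot y^3)=-\mathrm{tr}(y^3\cdot y)$.

Any other choice has the form $y+dw$. For $y_t=y+t\,dw$ we have $d(y_t^4)=0$, and so
$$\frac{\partial}{\partial t}\mathrm{tr}(y_t^5)=5\,\mathrm{tr}(dw\cdot y_t^4)=5\,d\,\mathrm{tr}(w\,y_t^4).$$
Integrating this polynomial identity from 0 to 1 shows that $[\mathrm{tr}(y^5)]\in H_5(B(\varnothing))$ does not depend on $y$. Unital morphisms preserve this class, so its vanishing is invariant under zigzags of unital quasi-isomorphisms. For $P_\alpha$ the class is $\alpha\zeta$. Hence $P_0$ and $P_1$ are not quasi-isomorphic as $\mathcal U$-algebras. ∎

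## 6. Proof of Theorem D

A presentation of a coloured operad with generators $E$ and relations in $I\oplus E\oplus F(E)^{(2)}$ is *curved Koszul* [HM, DV] if the following hold.

- (a) The space $I\oplus E$ injects into the operad, and the relations span the whole kernel of the map from $I\oplus E\oplus F(E)^{(2)}$ to the operad.
- (b) The quadratic operad defined by the quadratic parts of the relations is Koszul. That is, the weight $w$ part of its bar construction has homology only in bar degree $w$.

Let $\mathcal U$ be the graph operad of rooted trees, now with all arities $n\ge0$, and put $\mathcal O=R[\mathcal N]$. Dehling and Vallette present $\mathcal O$ by the non-identity permutations and the operations $\circ_i$, subject to the group law, associativity and equivariance. Their Theorem 1 says that this presentation is curved Koszul over any $R$. Write $q\mathcal O$ for its quadratic operad.

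We present $R[\mathcal U]=\mathcal O\oplus Ru$ by adding a nullary generator $u$ of colour 1 and the relations
$$\circ_1(u,-)=\mathrm{id},\qquad\circ_i(-,u)=\mathrm{id}.\tag{3}$$
We follow the method used in [HM] for unital associative algebras.

Since $\Sigma_1$ is trivial, the quadratic monomials containing $u$ are exactly the left sides of (3). So the new space of elements of weight at most 2 is the direct sum of the old one, the line $Ru$, and the span of the relations (3). Condition (a) therefore follows from (a) for $\mathcal O$.

The new quadratic operad is $q\mathcal O\oplus Ru$, where inserting $u$ into any operation of positive weight gives zero. The bar differential never contracts an edge adjacent to $u$. Thus, as complexes,
$$B(q\mathcal O\oplus Ru)(\mathbf a;b)=\bigoplus_{m\ge0}B(q\mathcal O)(\mathbf a,1^m;b)\otimes_{\Sigma_m}(R\,su)^{\otimes m}.\tag{4}$$
Here $1^m$ denotes $m$ inputs of colour 1, $su$ is the suspension of $u$, and $B(q\mathcal O)$ includes the trivial trees.

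It remains to check that coinvariants create no homology over $R$. Every defining relation of $q\mathcal O$ is either a monomial or a difference of two monomials with the same composite in $\mathcal N$. So $B(q\mathcal O)$ splits as a direct sum of subcomplexes $B_\Gamma$, indexed by the total composite $\Gamma\in\mathcal N$.

The group $\Sigma_m$ permutes these summands freely, because $\mathcal N$ is $\Sigma$-free. Hence (4) is a direct sum of copies of the $B_\Gamma$, one for each orbit, with weight and bar degree both raised by $m$. By (b) for $\mathcal O$, its homology is concentrated where weight equals bar degree. This proves (b). ∎

## References

- [BM] M. Batanin, M. Markl, *Koszul duality for operadic categories*, Compositionality 5 (2023).
- [DV] M. Dehling, B. Vallette, *Symmetric homotopy theory for operads*, arXiv:1503.02701.
- [FL] Z. Fiedorowicz, J.-L. Loday, *Crossed simplicial groups and their associated homology*, Trans. AMS 326 (1991).
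- [Gi] J. Giansiracusa, *The framed little 2-discs operad and diffeomorphisms of handlebodies*, arXiv:1008.3272.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [Har] Y. Harpaz, *Quasi-unital ∞-categories*, arXiv:1210.0212.
- [Hau] R. Haugseng, *Segal spaces, spans, and semicategories*, arXiv:1901.08264.
- [Hi] V. Hinich, *Rectification of algebras and modules*, arXiv:1311.4130.
- [HM] J. Hirsh, J. Millès, *Curved Koszul duality theory*, arXiv:1008.5368.
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton, 2009.
- [Ko] J. Kock, *Elementary remarks on units in monoidal categories*, Math. Proc. Cambridge Philos. Soc. 144 (2008).
- [KW] R. Kaufmann, B. Ward, *Koszul Feynman categories*, Proc. AMS 151 (2023).
- [LG] B. Le Grignou, *From homotopy operads to infinity-operads*, arXiv:1412.4968.
- [LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.
- [Mu] F. Muro, *Homotopy units in A-infinity algebras*, arXiv:1111.2723.
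- [MW] L. Müller, L. Woike, *Classification of consistent systems of handlebody group representations*, arXiv:2201.07542.
- [Ol] T. P. Oldervoll, *Quasi-unital inner Kan spaces*, arXiv:2601.11489.
- [PS] D. Pavlov, J. Scholbach, *Admissibility and rectification of colored symmetric operads*, J. Topology 11 (2018).
- [RL] V. Roca i Lucio, *Curved operadic calculus*, arXiv:2201.07155.
- [St] K. Stoeckl, *Koszul operads governing props and wheeled props*, arXiv:2308.08718.
- [vdL] P. van der Laan, *Coloured Koszul duality and strongly homotopy operads*, arXiv:math/0312147.
- [Wa] B. Ward, *Massey products for graph homology*, IMRN (2022).
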